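\documentclass{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cfrak}{\mathfrak{C}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pflat}{\Pfrak_{\mathrm{flat}}}

\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\starr}{star}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\tors}{tors}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
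\numberwithin{equation}{section}

\begin{document}

\title{Separating sets and the picture group of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaipel's theorem that the category of a partitioned fan admits a faithful functor to its picture group when the fan is a simplicial hyperplane arrangement with normal vectors in the positive orthant. A morphism is determined by its source, its target and a set of separating hyperplanes, and this set can be read off in the picture group by counting generators. The argument uses no lattice theory, power series or Hall algebras, and it applies to every finite central arrangement, simplicial or not. As a consequence we recover the faithful group functor for the $\tau$-cluster morphism category of an algebra whose $g$-vector fan is a finite hyperplane arrangement.
\end{abstract}

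\maketitle

\section{Introduction}

The \textit{picture group} \cite{ITW} and the \textit{cluster morphism category} \cite{IT} were first attached to hereditary algebras. The category was later defined for all finite-dimensional algebras under the name \textit{$\tau$-cluster morphism category} \cite{BM,BuH}, and then reconstructed from the $g$-vector fan \cite{STTW}. Kaipel \cite{Kai} turned this last construction into one of convex geometry. He associates a category $\Cfrak(\Sigma,\Pfrak)$ to a simplicial fan $\Sigma$ with an \textit{admissible partition} $\Pfrak$ of its cones, and a picture group $G(\Sigma,\Pfrak,\Pcal)$ to a suitable order $\Pcal$ on the maximal cones.

A basic question about these categories is whether they admit a faithful functor to a group, since this is one of the hypotheses in Igusa's criterion \cite{Igu} for a classifying space to be a $K(\pi,1)$. The main theorem of \cite{Kai}, which is \cite[Thm.~4.28, Cor.~5.5]{Kai}, gives a positive answer for simplicial hyperplane arrangements whose normal vectors can be chosen in the positive orthant. In this paper we reprove that theorem by an elementary argument which needs neither assumption.

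\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:coarser}]
Let $\Sigma$ be the fan of a finite central hyperplane arrangement $\Hcal$ in $\R^n$, let $\Pcal_B$ be the poset of regions for any base region $B$, and let $\Pfrak$ be any admissible partition. Then the canonical functor
\[ \Psi\colon \Cfrak(\Sigma,\Pfrak)\to G(\Sigma,\Pfrak,\Pcal_B) \]
is faithful. It remains faithful after composition with a homomorphism to $\Z^{\Hcal}$, and also when the picture group is replaced by that of a coarser admissible partition.
\end{thm}

The proof rests on a single observation. Let $S(\sigma)$ be the set of hyperplanes separating the relative interior of a cone $\sigma$ from the interior of $B$. Morphisms are represented by inclusions $\sigma\subseteq\kappa$, and two morphisms with the same source and target are equal exactly when they have the same set $S(\kappa)\setminus S(\sigma)$. On the other hand, $\Psi$ sends such a morphism to a word having one letter for each hyperplane in this set. One direction of the observation shows that counting letters respects the relations of the picture group. The other direction shows that $\Psi$ is faithful.

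The algebraic form of Kaipel's theorem, \cite[Thm.~6.20]{Kai}, follows.

\begin{thm}[Theorem \ref{thm:alg}]\label{thm:introalg}
If the $g$-vector fan of a finite-dimensional algebra $A$ is a finite hyperplane arrangement, then the $\tau$-cluster morphism category $\Cfrak(A)$ admits a faithful functor to the picture group $G(A)$.
\end{thm}

The closest earlier argument is that of \cite{Kai}, which adapts a strategy of Hanson and Igusa \cite{HI}. It maps the picture group to the units of a commutative ring of formal power series. The relations are checked using the theorem that the regions of a simplicial arrangement form a polygonal lattice \cite{BEZ,Rea}, and group elements are told apart by taking meets and comparing terms of lowest order. The idea of using an abelian target is thus Kaipel's. Our contribution is to see that the free abelian group on the hyperplanes suffices and makes these steps unnecessary. The tools are classical. Separating sets define Edelman's poset of regions \cite{Ede}, and counting the hyperplanes crossed by a gallery is familiar from \cite{Del}. For the coarsest partition, the morphisms correspond to the \textit{lunes} of Aguiar and Mahajan \cite[Ch.~3, 4]{AM}, and Lemma \ref{lem:key} is a form of their description of lunes by nested faces.

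On the algebraic side, faithful group functors are now known for many more algebras. They were constructed with Ringel--Hall algebras by Hanson over finite fields \cite[App.~A]{BHK} and by B{\o}rve over algebraically closed fields \cite{Bor}, and transferred along field extensions in \cite{BHK}. Treffinger \cite[Sec.~6]{Tre}, building on Hanson's result, treats all $\tau$-tilting finite algebras. These works contain Theorem \ref{thm:introalg}, but they rely on the structure of module categories and do not address arbitrary arrangements. Our method does not recover them, see Remark \ref{rmk:A2}.

The paper is organised as follows. Section \ref{sec:background} collects what we need about arrangements. Section \ref{sec:category} recalls the category and describes its morphisms by separating sets, and Section \ref{sec:functor} proves the main theorem. These three sections are self-contained. Section \ref{sec:algebras} gives the application to algebras.

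\section{Background on hyperplane arrangements}\label{sec:background}

Throughout, $\Hcal$ is a finite set of linear hyperplanes in $\R^n$. The closures of the components of its complement are the \textit{regions}. Fix a \textit{base region} $B$, and for each $H\in\Hcal$ choose a linear form $\ell_H$ which has kernel $H$ and is negative on the interior of $B$.

The points at which all the forms $\ell_H$ have prescribed signs form a relatively open cone, if there are any. The closures of these sets are the \textit{cones} of the fan $\Sigma$ of $\Hcal$. We write $\sigma^\circ$ for the relative interior of $\sigma\in\Sigma$ and $\sigma_H\in\{+,0,-\}$ for the sign of $\ell_H$ on $\sigma^\circ$. Thus
\begin{equation}\label{eq:signs}
\sigma=\{v\in\R^n : \sgn\ell_H(v)\in\{0,\sigma_H\}\text{ for all }H\in\Hcal\},
\end{equation}
and $\sigma\subseteq\kappa$ holds if and only if $\sigma_H\in\{0,\kappa_H\}$ for all $H$. Put
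\[ Z(\sigma)\coloneqq\{H\in\Hcal:\sigma_H=0\},\qquad S(\sigma)\coloneqq\{H\in\Hcal:\sigma_H=+\}. \]
The set $Z(\sigma)$ consists of the hyperplanes containing $\sigma$, so it depends only on $\spann\{\sigma\}$. We call $S(\sigma)$ the \textit{separating set} of $\sigma$ and denote its indicator vector by
\[ s(\sigma)\coloneqq\sum_{H\in S(\sigma)}e_H\in\Z^{\Hcal}, \]
where $\{e_H\}_{H\in\Hcal}$ is the standard basis. If $\sigma\subseteq\kappa$, then
\begin{equation}\label{eq:difference}
S(\sigma)\subseteq S(\kappa)\quad\text{and}\quad S(\kappa)\setminus S(\sigma)=S(\kappa)\cap Z(\sigma).
\end{equation}

A \textit{wall} is a cone of codimension $1$. Its span is a hyperplane of $\Hcal$. The \textit{poset of regions} $\Pcal_B$ is defined by $R\leq R'$ if and only if $S(R)\subseteq S(R')$. The following two facts are standard, see \cite{Ede}, and we include the proofs.

\begin{lem}\label{lem:regions}
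\leavevmode
\begin{enumerate}
\item Among the regions containing a cone $\sigma$ there is a least one $\sigma^-$, and $s(\sigma^-)=s(\sigma)$. In particular, $\sigma\subseteq\kappa$ implies $\sigma^-\leq\kappa^-$.
\item If $R\lessdot R'$ is a cover relation, then $\rho=R\cap R'$ is a wall and $s(R')-s(R)=e_{\spann\{\rho\}}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x\in\sigma^\circ$ and $b\in B^\circ$. For small $\epsilon>0$, the signs of $x+\epsilon b$ are those of $\sigma$ with every $0$ replaced by $-$. So this point is interior to a region containing $\sigma$ whose separating set is $S(\sigma)$. The remaining claims follow from \eqref{eq:difference}.

(2) A generic segment from the interior of $R$ to that of $R'$ crosses the hyperplanes of $S(R')\setminus S(R)$ one at a time, and no others. The regions it visits form a strictly increasing chain from $R$ to $R'$. Hence there is only one crossing, and it takes place in a common wall.
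\end{proof}

\section{The category of a partitioned arrangement}\label{sec:category}

For $\sigma\in\Sigma$, let $\starr(\sigma)$ be the set of cones containing $\sigma$, and let $\pi_\sigma$ be the orthogonal projection onto $\spann\{\sigma\}^\perp$. The following definition is \cite[Defn.~3.1, 3.4]{Kai}, without the requirement that $\Sigma$ be simplicial.

\begin{defn}\label{defn:category}
A partition $\Pfrak$ of $\Sigma$, with equivalence relation $\sim$, is \textit{admissible} if the following hold whenever $\sigma_1\sim\sigma_2$:
\begin{enumerate}
\item[(a)] $\spann\{\sigma_1\}=\spann\{\sigma_2\}$ and $\pi_{\sigma_1}(\starr(\sigma_1))=\pi_{\sigma_2}(\starr(\sigma_2))$;
\item[(b)] if $\kappa_i\in\starr(\sigma_i)$ satisfy $\pi_{\sigma_1}(\kappa_1)=\pi_{\sigma_2}(\kappa_2)$, then $\kappa_1\sim\kappa_2$.
\end{enumerate}
In this case the category $\Cfrak(\Sigma,\Pfrak)$ has the blocks $[\sigma]$ as objects. Each inclusion $\sigma\subseteq\kappa$ represents a morphism $[f_{\sigma\kappa}]\colon[\sigma]\to[\kappa]$. Two such morphisms $[f_{\sigma_1\kappa_1}]$ and $[f_{\sigma_2\kappa_2}]$ with the same source and target are equal if and only if $\pi_{\sigma_1}(\kappa_1)=\pi_{\sigma_2}(\kappa_2)$. Composition is given by $[f_{\kappa\tau}]\circ[f_{\sigma\kappa}]=[f_{\sigma\tau}]$.
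\end{defn}

Our key lemma translates the equality of projections into an equality of integer vectors.

\begin{lem}\label{lem:key}
Let $\sigma_1\subseteq\kappa_1$ and $\sigma_2\subseteq\kappa_2$ be cones such that $\spann\{\sigma_1\}=\spann\{\sigma_2\}$ and $\spann\{\kappa_1\}=\spann\{\kappa_2\}$. Then
\[ \pi_{\sigma_1}(\kappa_1)=\pi_{\sigma_2}(\kappa_2)\quad\Longleftrightarrow\quad s(\kappa_1)-s(\sigma_1)=s(\kappa_2)-s(\sigma_2). \]
\end{lem}
\begin{proof}
Let $\sigma\subseteq\kappa$. We claim that
\begin{equation}\label{eq:projection}
\pi_\sigma(\kappa)=\{v\in\spann\{\sigma\}^\perp:\sgn\ell_H(v)\in\{0,\kappa_H\}\text{ for all }H\in Z(\sigma)\}.
\end{equation}
For $H\in Z(\sigma)$ we have $\ell_H\circ\pi_\sigma=\ell_H$, which gives the inclusion $\subseteq$. Conversely, let $v$ lie in the right-hand side and let $x\in\sigma^\circ$. For large $t$, the point $v+tx$ has the same sign as $v$ at each $H\in Z(\sigma)$, and the sign $\sigma_H=\kappa_H$ at every other $H$. So it lies in $\kappa$ by \eqref{eq:signs}, and it projects to $v$.

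Now regard the spans of $\sigma$ and $\kappa$, and hence $Z(\sigma)$ and $Z(\kappa)$, as given. The signs $(\kappa_H)_{H\in Z(\sigma)}$ determine $\pi_\sigma(\kappa)$ by \eqref{eq:projection}. They are also determined by it, because $\ell_H(\pi_\sigma(\kappa))=\ell_H(\kappa)$ for these $H$. By \eqref{eq:difference}, these signs are $0$ on $Z(\kappa)$, $+$ on $S(\kappa)\setminus S(\sigma)$, and $-$ on the rest of $Z(\sigma)$. Therefore $\pi_\sigma(\kappa)$ and the set $S(\kappa)\setminus S(\sigma)$ determine each other. The indicator vector of this set is $s(\kappa)-s(\sigma)$.
\end{proof}

The lemma also shows that Definition \ref{defn:category} does define a category, simplicial or not. By (a) and (b), a morphism with source $[\kappa]$ has a representative starting at any prescribed cone of $[\kappa]$. So every sequence of composable morphisms is represented by a chain of cones. The composite represented by $\sigma\subseteq\kappa\subseteq\tau$ does not depend on the choice of chain, by Lemma \ref{lem:key} and the identity
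\[ s(\tau)-s(\sigma)=\big(s(\tau)-s(\kappa)\big)+\big(s(\kappa)-s(\sigma)\big). \]
Associativity and identities are inherited from the poset $(\Sigma,\subseteq)$.

\begin{exmp}\label{exmp:flat}
The \textit{flat-partition} $\Pflat$ identifies all cones having the same span. By \eqref{eq:projection}, the elements of $\pi_\sigma(\starr(\sigma))$ are cones of the arrangement which $Z(\sigma)$ induces on $\spann\{\sigma\}^\perp$. Every cone of that arrangement occurs: for $v$ in its relative interior, project the cone $\kappa$ with $v+tx\in\kappa^\circ$, where $x$ and $t$ are as above. This gives (a), and (b) follows from $\spann\{\kappa\}=\spann\{\sigma\}+\spann\{\pi_\sigma(\kappa)\}$. Hence $\Pflat$ is admissible, and by (a) it is the coarsest admissible partition.
\end{exmp}

\section{The faithful functor to the picture group}\label{sec:functor}

We recall the picture group from \cite[Defn.~4.10]{Kai}. Groups are regarded as categories with one object.

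\begin{defn}\label{defn:picgroup}
The \textit{picture group} $G(\Sigma,\Pfrak,\Pcal_B)$ has one generator $X_{[\rho]}$ for each block $[\rho]$ of walls. To a maximal chain $R=R_0\lessdot\dots\lessdot R_k=R'$ of an interval $[R,R']$ in $\Pcal_B$ we attach the word $X_{[\rho_k]}\cdots X_{[\rho_1]}$, where $\rho_i=R_{i-1}\cap R_i$. The relations are as follows:
\begin{enumerate}
\item all maximal chains of $[R,R']$ give the same element, denoted by $X_{[R,R']}$;
\item $X_{[\sigma_1^-,\kappa_1^-]}=X_{[\sigma_2^-,\kappa_2^-]}$ whenever $[f_{\sigma_1\kappa_1}]=[f_{\sigma_2\kappa_2}]$.
\end{enumerate}
\end{defn}

The \textit{canonical functor} is
\[ \Psi\colon\Cfrak(\Sigma,\Pfrak)\to G(\Sigma,\Pfrak,\Pcal_B),\qquad [f_{\sigma\kappa}]\mapsto X_{[\sigma^-,\kappa^-]}. \]
It is well-defined by the relations (2). It preserves identities, and it preserves composition because concatenating maximal chains gives $X_{[\kappa^-,\tau^-]}X_{[\sigma^-,\kappa^-]}=X_{[\sigma^-,\tau^-]}$. We can now prove the main theorem.

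\begin{thm}\label{thm:main}
Let $\Pfrak$ be an admissible partition of $\Sigma$. The assignment $X_{[\rho]}\mapsto e_{\spann\{\rho\}}$ defines a homomorphism $\phi\colon G(\Sigma,\Pfrak,\Pcal_B)\to\Z^{\Hcal}$ such that
\begin{equation}\label{eq:count}
\phi\Psi([f_{\sigma\kappa}])=s(\kappa)-s(\sigma).
\end{equation}
The functor $\phi\Psi$ is faithful, and therefore so is $\Psi$.
\end{thm}
\begin{proof}
Identified walls have the same span, so $\phi$ is defined on words in the generators. By Lemma \ref{lem:regions}(2), it sends the word of any maximal chain of $[R,R']$ to the telescoping sum
\[ \sum_{i=1}^k\big(s(R_i)-s(R_{i-1})\big)=s(R')-s(R). \]
Hence $\phi$ respects the relations (1). By Lemma \ref{lem:regions}(1), it sends any word for $X_{[\sigma^-,\kappa^-]}$ to $s(\kappa)-s(\sigma)$. Lemma \ref{lem:key} says that two morphisms with the same source and target are equal if and only if these vectors agree. The ``only if'' part shows that $\phi$ respects the relations (2). The ``if'' part shows that $\phi\Psi$ is faithful.
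\end{proof}

\begin{cor}\label{cor:coarser}
Let $\Pfrak'$ be an admissible partition coarser than $\Pfrak$, for instance $\Pflat$. Then $[f_{\sigma\kappa}]\mapsto X_{[\sigma^-,\kappa^-]}$ is a faithful functor $\Cfrak(\Sigma,\Pfrak)\to G(\Sigma,\Pfrak',\Pcal_B)$. Moreover, $\Cfrak(\Sigma,\Pfrak)$ admits a faithful functor to the finite group $(\Z/2\Z)^{\Hcal}$.
\end{cor}
\begin{proof}
Inclusions which represent the same morphism for $\Pfrak$ also do so for $\Pfrak'$, so the assignment is a functor. Its composite with the homomorphism $\phi$ for $\Pfrak'$ is again the faithful functor \eqref{eq:count}. The vectors in \eqref{eq:count} have entries in $\{0,1\}$, so distinct ones remain distinct modulo $2$.
\end{proof}

\begin{exmp}
Let $\Hcal$ consist of three lines $H_1,H_2,H_3$ in $\R^2$, numbered so that $H_1$ and $H_3$ bound $B$. For the flat-partition, the picture group is $\langle X_1,X_2,X_3\mid X_1X_2X_3=X_3X_2X_1\rangle$. There are six morphisms $[0]\to[B]$, one for each region, and $\phi\Psi$ sends them to
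\[ (0,0,0),\quad(1,0,0),\quad(1,1,0),\quad(1,1,1),\quad(0,1,1),\quad(0,0,1). \]
\end{exmp}

\begin{rmk}
The homomorphism used in \cite{Kai} is the composite of $\phi$ with $e_H\mapsto 1+x^{\boldsymbol{n}_H}$, where $\boldsymbol{n}_H$ is a unit normal vector of $H$. Positivity of the normal vectors is needed there only to work with these power series. For a simplicial arrangement it can be achieved by a linear change of coordinates taking $B$ to the negative orthant. The real gain in generality in Theorem \ref{thm:main} is therefore the non-simplicial case.
\end{rmk}

\begin{rmk}
We draw no topological conclusion for arbitrary admissible partitions. Igusa's criterion concerns \textit{cubical} categories, in which every morphism must be determined by its last factors, that is, by the irreducible morphisms with which a factorisation of it can end. This may fail. Take the coordinate arrangement in $\R^3$, with standard basis $u_1,u_2,u_3$. Identify cones of dimension at least $2$ whenever their spans agree, but identify no two rays. This partition is admissible. The two morphisms represented by $\cone\{\pm u_3\}\subseteq\cone\{u_1,u_2,\pm u_3\}$ have the same last factors and different sources. So the statement of \cite[Thm.~3.16]{Kai} that $\Cfrak(\Sigma,\Pfrak)$ is cubical needs a restriction on $\Pfrak$. We do not use it here.
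\end{rmk}

\section{Applications to finite-dimensional algebras}\label{sec:algebras}

Let $A$ be a basic finite-dimensional algebra over a field $K$ with indecomposable projective modules $P(1),\dots,P(n)$. Its \textit{$g$-vector fan} $\Sigma(A)$ in $\R^n$ has one cone for each basic $\tau$-rigid pair $(M,P)$, see \cite{AIR,DIJ}. The cone of $(0,A)$ is the negative orthant. For $v\in\R^n$ and a module $N$, put $\theta_v(N)\coloneqq\sum_i v_i\dim_K\Hom_A(P(i),N)$. We use the following known results to pass from algebras to fans. None of them concerns faithfulness.

\begin{prop}\label{prop:dictionary}
Suppose that $\Sigma(A)$ is finite.
\begin{enumerate}
\item \textnormal{\cite[Defn.~3.3, Cor.~3.7, Lem.~3.8]{STTW}} Identifying the cones whose $\tau$-rigid pairs have the same category $M^\perp\cap{}^\perp\tau M\cap P^\perp$ gives an admissible partition of $\Sigma(A)$. Its category is the $\tau$-cluster morphism category $\Cfrak(A)$.
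\item \textnormal{\cite[Thm.~4.10]{HI}} The picture group $G(A)$ is isomorphic to the fundamental group of the classifying space $\Bcal\Cfrak(A)$.
\item \textnormal{\cite[Thm.~2.7, Cor.~2.34]{AIR}, \cite[Thm.~1.2]{DIJ}} Sending the maximal cone $R$ of $(M,P)$ to $\Tcal_R\coloneqq\Fac M$ is a bijection onto the set of torsion classes. In the resulting order $\leq_{\tors A}$, two maximal cones form a cover relation if and only if they share a wall.
\item \textnormal{\cite[Prop.~3.3]{Yur}} If $v$ is interior to the maximal cone $R$, then $\Tcal_R$ consists of the modules all of whose nonzero quotients $N$ satisfy $\theta_v(N)>0$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:alg}
Suppose that $\Sigma(A)$ is the fan of a finite hyperplane arrangement $\Hcal$. Then $\Cfrak(A)$ admits faithful functors to $\Z^{\Hcal}$, to $G(\Sigma(A),\Pflat,\leq_{\tors A})$ and to $G(A)$.
\end{thm}
\begin{proof}
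Let $B$ be the negative orthant. By Proposition \ref{prop:dictionary}(1), Theorem \ref{thm:main} and Corollary \ref{cor:coarser}, there are faithful functors from $\Cfrak(A)$ to $\Z^{\Hcal}$ and to $G(\Sigma(A),\Pflat,\Pcal_B)$.

We check that $\Pcal_B$ is the order $\leq_{\tors A}$. In both posets the cover relations are the pairs of regions sharing a wall, so it suffices to compare their directions. Let $R\lessdot R'$ in $\Pcal_B$, let $x\in(R\cap R')^\circ$ and let $w=(1,\dots,1)$. Every $\ell_H$ is positive at $w$, so for small $\epsilon>0$ the points $x-\epsilon w$ and $x+\epsilon w$ are interior to $R$ and $R'$ respectively. Since $\theta_{x-\epsilon w}(N)\leq\theta_{x+\epsilon w}(N)$ for all $N$, Proposition \ref{prop:dictionary}(4) gives $\Tcal_R\subseteq\Tcal_{R'}$, as required.

For $G(A)$ we argue as in \cite{Kai,Igu}. Let $\Pi$ be the groupoid obtained from $\Cfrak(A)$ by inverting all morphisms. The faithful functor to $\Z^{\Hcal}$ factors through $\Pi$, so $\Cfrak(A)\to\Pi$ is faithful. The groupoid $\Pi$ is connected, because $[0]$ maps to every object. It is therefore equivalent to the fundamental group of $\Bcal\Cfrak(A)$, see \cite[\S1]{Qui}. This group is $G(A)$ by Proposition \ref{prop:dictionary}(2).
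\end{proof}

\begin{rmk}\label{rmk:A2}
An abelian target cannot work for all algebras. For a path algebra of type $A_2$, whose fan has five rays, we have $G(A)=\langle X_1,X_2,X_3\mid X_1X_2=X_2X_3X_1\rangle$. Here $X_3$ is the loop formed by the two morphisms from the wall of the non-simple brick to the block of maximal cones. Since $X_3$ is a commutator, every functor to an abelian group identifies these two morphisms. For an arrangement this cannot happen, because all maximal chains of an interval cross the same hyperplanes.
\end{rmk}

\end{document}
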